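\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{{\rm e}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op^w}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Trapping, mode locking and completeness]{Trapping, mode locking and
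asymptotic completeness for $2D$-electromagnetic potentials homogeneous of
degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Schr\"odinger operator with magnetic field $b(\theta)/r$ and
electric potential $V(\theta)$. For all smooth $b$ and $V$ we prove the limiting
absorption principle, away from eigenvalues, at every energy without a bounded
classical orbit. These are exactly the energies admitting a Mourre estimate with
a conjugate operator of linear growth. For $V=0$ and $b$ with only simple zeros
we prove asymptotic completeness on this set, for any flux. New channels of
looping spirals appear. If $b$ has no zeros we determine the absolutely
continuous subspace at all energies. It lives on the mode locking intervals of a
family of circle diffeomorphisms, and generically these intervals are dense. On
the remaining energies the spectrum is pure point for almost every strength of a
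local perturbation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Let $b$ and $V$ be smooth real functions on $\T=\R/2\pi\mathbb Z$, and let
$(r,\theta)$ be polar coordinates in the plane. A particle in the magnetic field
$r^{-1}b(\theta)$ and the potential $V(\theta)$ has the classical Hamiltonian
\[
 h=\tfrac12(\xi-\mathbf a)^2+V(\theta),\qquad
 \mathbf a=b(\theta)(-\sin\theta,\cos\theta).
\]
The quantum Hamiltonian on $L^2(\R^2)$ is
\begin{equation}\label{eq:H}
 H=\tfrac12(p-\mathbf A)^2+U,
\end{equation}
where $\mathbf A$ and $U$ are smooth and real, and agree with $\mathbf a$ and
$V$ for $r\ge R_0$. We write $\cH_{c}$ and $\cH_{ac}$ for its continuous and
absolutely continuous subspaces. After a reflection we may assume that the flux
$\Phi=\int_0^{2\pi}b\,d\theta$ is non-positive.

For $b=0$ the model goes back to Herbst \cite{He}; see also \cite{HMV}. For
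$V=0$ and radial fields with constant $b$, Miller and Simon \cite{MS} found
dense point spectrum below $b^2/2$ and absolutely continuous spectrum above it.
Cornean, Herbst and Skibsted \cite{CHS1} treated $V=0$, $b<0$, and proved
asymptotic completeness above an energy $E_d$ at which spiraling orbits appear.

Our starting point is their second paper \cite{CHS2}, where $b$ may change sign.
Assuming that the fixed points of a reduced flow are non-degenerate, they prove
the limiting absorption principle (LAP) and completeness for zero flux, away
from a set $\cE_{\rm exc}$ of exceptional energies. For nonzero flux they
outline the same results under two further conditions, ``no large oscillation''
and ``no singular cycles''. The first of these excludes orbits that make loops,
and with them the low energies. They leave open:
\begin{enumerate}[(a)]
\item whether there is a Mourre estimate at small energies;
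\item whether exceptional energies occur for zero flux;
\item the nature of the spectrum below $E_d$ for non-constant $b<0$.
\end{enumerate}
We remove the two conditions, and for the LAP also the non-degeneracy. We answer
(a) for conjugate operators of linear growth, we answer (b), and we answer (c)
up to a Lebesgue null set of energies.

Among later papers, \cite{AHK} gives a general criterion for absence of
eigenvalues, which for $V=0$ applies above $\max b^2/2$. Closest in method is
the work on operators of order zero that arise from internal waves
\cite{CS,DZ,CdV}. On a compact manifold, Colin de Verdi\`ere \cite{CdV}
characterizes the existence of an escape function by an attractor--repeller
structure and obtains a Mourre estimate for Morse--Smale flows. Lemma
\ref{lem:escape} and the first half of Section \ref{sec:LAP} are a variant of
that scheme. For internal waves in a planar domain, \cite{L,CL} bound spectral
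measures near a frequency with Diophantine rotation number. These papers on
internal waves do not treat \eqref{eq:H}.

\subsection{Results in classical mechanics}
Let $\rho$ and $\eta$ be the radial and angular components of the velocity. In
the time $\tau=\int r^{-1}dt$ the point
$z=(\theta,\eta,\rho)\in\T^*:=\T\times\R^2$ moves by
\begin{equation}\label{eq:flow}
 \theta'=\eta,\qquad \eta'=-(\eta+b)\rho-V',\qquad \rho'=(\eta+b)\eta .
\end{equation}
Denote the vector field by $X$ and its flow by $\phi_\tau$, and put
$\T^*_E=\{h=E\}$. The distance to the origin, normalized at $\tau=0$, is
\[
 r(\tau,z)=\exp\int_0^\tau\rho(\phi_\sigma z)\,d\sigma .
\]
An orbit is \emph{trapped} if $\sup_{\tau\in\R}r(\tau,z)<\infty$. We use three
sets of energies:
\begin{itemize}
\item $\cT$, the energies of trapped orbits;
\item $\cQ$, the energies of orbits that are recurrent in at least one time
direction but are neither periodic nor constant;
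\item $\cV$, the critical values of $V$.
\end{itemize}
Put $E_*=\infty$ if $\Phi=0$, and otherwise
\[
 E_*=\max\Big\{\max V,\ \min V+\tfrac18\Big(\sup_{\theta_1\le\theta_2}
 \int_{\theta_1}^{\theta_2}b\,d\theta\Big)^2\Big\}.
\]
As in \cite{CHS2}, $E\in\cE_{\rm exc}$ means that some orbit in $\T^*_E$ runs
from a saddle with $\rho>0$ to a saddle with $\rho<0$. Such an orbit is trapped.

\begin{cond}[Simple zeros]\label{cond:simple}
$V=0$, and $b'(\theta)\neq0$ whenever $b(\theta)=0$. The flux is arbitrary, and
$b$ need not have zeros.
\end{cond}

\begin{thm}\label{thm:class}
\begin{enumerate}[\normalfont i)]
\item For all $b$ and $V$ the set $\cT$ is compact,
$\cV\subseteq\cT\subseteq[\min V,\max(V+b^2/2)]$, and
$(\cT\setminus\cV)\cap(-\infty,E_*)$ is countable.
\item Under Condition \ref{cond:simple}, $\cQ\subseteq\cT\cap[E_*,\infty)$ and
$\cT\setminus\cQ$ has measure zero.
\item If Condition \ref{cond:simple} holds and $b$ has a zero, then
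$\cE_{\rm exc}$ accumulates at $0$.
\end{enumerate}
\end{thm}

\subsection{Limiting absorption principle}
Let $L^{2,s}=\jx^{-s}L^2$, and let $B=(L^2,L^{2,1})_{1/2,1}$ be the
Agmon--H\"ormander space. It contains $L^{2,s}$ for every $s>1/2$. We say that
\emph{a Mourre estimate holds at $E$} if
\begin{equation}\label{eq:mourre}
 f(H)\,i[H,A]\,f(H)\ge cf(H)^2-C_0
\end{equation}
as forms on the Schwartz space $\mathcal S$. Here $c>0$, $C_0$ is compact,
$f\in C_0^\infty(\R)$ is real with $f(E)=1$, and $A$ is symmetric with
$\|Au\|\le C\|\jx u\|$.

\begin{thm}\label{thm:LAP}
Let $b$ and $V$ be arbitrary. A Mourre estimate holds at $E$ if and only if
$E\notin\cT$. The eigenvalues of $H$ in $\R\setminus\cT$ have finite
multiplicity and do not accumulate there. For compact
$J\subset\R\setminus(\cT\cup\sigma_{pp}(H))$,
\begin{equation}\label{eq:LAP}
 \sup_{E\in J,\ \epsilon>0}\|(H-E\mp i\epsilon)^{-1}\|_{B\to B^*}<\infty .
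\end{equation}
If $\cV$ is countable, $H$ has no singular continuous spectrum below $E_*$, and
hence none at all for zero flux.
\end{thm}

This contains \cite[Theorem 6.4]{CHS2} and the versions of it in
\cite[Section 13]{CHS2}; see Remark \ref{rem:compare}. By Theorem
\ref{thm:class}~iii), the exceptional energies of that paper do occur, and no
estimate \eqref{eq:mourre} holds at them.

\subsection{Fields without zeros}
When $V=0$ we write $\cG=(0,\infty)\setminus\cT$. Suppose in addition that
$b<0$. Let $\nu(E)$ be the mean number of revolutions of the particle about the
origin per revolution of its velocity vector. This is the rotation number of a
circle diffeomorphism, and it increases continuously from $0$ to $1$. The regime
of \cite{CHS1} lies in the plateau $\nu=1$.

\begin{thm}\label{thm:loc}
Suppose $V=0$ and $b<0$.
\begin{enumerate}[\normalfont i)]
\item $\cH_{ac}=1_{\cG}(H)\cH_c$, and $\sigma_{ac}(H)$ is the closure of the
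union of the open intervals on which $\nu$ is constant.
\item There is a Borel set $\cN$ of measure zero, depending only on $b$, such
that $\Ran 1_{\cT\setminus\cN}(H)$ is spanned by eigenfunctions. They belong to
$L^{2,s}$ for all $s$.
\item Let $0\le W\in C_0^\infty(\R^2)$, $W\neq0$. For almost every
$\lambda\in\R$ the operator $H+\lambda W$ has no singular continuous spectrum,
and its spectrum in $\cT$ is pure point.
\item For a residual set of $b$ in $\{b\in C^\infty(\T):b<0\}$, the set $\cT$ is
nowhere dense and $\sigma_{ac}(H)=[0,\infty)$.
\end{enumerate}
\end{thm}

Thus the Miller--Simon picture is unstable: an arbitrarily small angular
variation of the field can produce absolutely continuous spectrum in every
positive energy interval. The set $\cT$ nevertheless always has positive
measure, by Herman's theorem on families with non-constant rotation number
\cite{Hr2}.

\subsection{Asymptotic completeness}
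Assume Condition \ref{cond:simple}. Each stable zero $\theta_j$ of $b$, meaning
$b'(\theta_j)>0$, has a high energy and a low energy comparison dynamics
\cite[Section 10]{CHS2}. Both depend only on $b$ near $\theta_j$, and their
energy ranges cover $(0,\infty)$. Let $\cH_j$ be the closed span of the ranges
of the two wave operators $\Omega_j$ and $\bar\Omega_j$, restricted to energies
in $\cG$.

Next let $K$ run over the maximal smooth families of attracting periodic orbits
of \eqref{eq:flow} with energies in $\cG$. In the plane such an orbit is a
self-similar spiral, in general with infinitely many loops. In Section
\ref{sec:spiral} we construct an isometric wave operator $\Omega_K$ for each
family.

\begin{thm}\label{thm:AC}
Under Condition \ref{cond:simple},
\begin{equation}\label{eq:AC}
 1_{\cG}(H)\cH_c=\bigoplus_j\cH_j\ \oplus\ \bigoplus_K\Ran\Omega_K .
\end{equation}
The left hand side equals $1_{\R\setminus\cQ}(H)\cH_{ac}$ and contains
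$1_{(-\infty,E_*)}(H)\cH_c$. If $b$ has no zeros it equals $\cH_{ac}$.
\end{thm}

For zero flux this is the result of \cite{CHS2}, and we use that result to
identify the channels $\cH_j$. What is new is completeness for nonzero flux,
down to energy zero.

Some questions remain. If $b$ changes sign and $\Phi\ne0$, we prove nothing on
the set $\cQ\subseteq[E_*,\max b^2/2]$, and we do not know whether it has
measure zero. In Theorem \ref{thm:loc} we do not exclude singular continuous
spectrum in $\cN$ for an individual operator. Completeness is treated only for
$V=0$.

\subsection{Organization of paper}
Sections \ref{sec:class} and \ref{sec:general} contain the classical mechanics.
The LAP is proved in Section \ref{sec:LAP}. Section \ref{sec:proj} gives the
decomposition into channels, and Section \ref{sec:spiral} finishes the proof of
\eqref{eq:AC}. Section \ref{sec:loc}, which is independent of Sections
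\ref{sec:proj} and \ref{sec:spiral}, proves Theorem \ref{thm:loc}. Exceptional
orbits are constructed in Appendix \ref{app:exc}.

\section{Classical mechanics and trapping energies}\label{sec:class}

In this section $b$ and $V$ are arbitrary. For $a\in C^\infty(\T^*)$,
\begin{equation}\label{eq:poisson}
 \{h,r^sa\}=r^{s-1}(X+s\rho)a .
\end{equation}
The form $\alpha=r^{-1}x\cdot d\xi=d\rho-(\eta+b)d\theta$ is a contact form on
$\T^*$. From \eqref{eq:flow} we get $\alpha(X)=0$ and
$d\alpha(X,\cdot)=dh-\rho\alpha$. Hence a tangent vector transported by the
flow, $w(\tau)=d\phi_\tau w$, satisfies
\begin{equation}\label{eq:twist}
 \frac d{d\tau}\big[r\,\alpha(w(\tau))\big]=r\,dh(w).
\end{equation}
Since $d\alpha$ is non-degenerate on $\ker\alpha$, we also have
\begin{equation}\label{eq:ker}
 \ker\alpha\cap\ker dh=\R X\quad\text{wherever }X\ne0 .
\end{equation}
Let $\cF^\pm$ be the set of fixed points with $\pm\rho>0$. At such a point the
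linearization of $X$ within $\T_E^*$ has trace $-\rho$. Fixed points with
$\rho=0$ occur exactly at the energies in $\cV$.

The first lemma is a scale invariant form of the non-trapping construction of
\cite{GM}.

\begin{lemma}\label{lem:escape}
The following are equivalent.
\begin{enumerate}[\normalfont 1)]
\item $E\notin\cT$.
\item There is a real $a\in C_0^\infty(\T^*)$ with $(X+\rho)a>0$ on $\T^*_E$.
\item There is $C$ such that
$\int_{\tau_1}^{\tau_2}r\,d\tau\le C(r(\tau_1)+r(\tau_2))$ for all orbits in
$\T^*_E$ and all $\tau_1<\tau_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume 1). By compactness there is $T$ such that each $z\in\T^*_E$ has
$r(\tau,z)>2$ for some $|\tau|\le T$. The identity
$r(\tau+\sigma,z)=r(\sigma,z)r(\tau,\phi_\sigma z)$ then gives
$\max_{|\tau|\le nT}r(\tau,z)\ge2^n$. As $\rho$ is bounded on $\T^*_E$, we can
fix $S$ with $\int_{-S}^Sr\,d\tau>2S$ on $\T^*_E$. The same identity gives
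$(X+\rho)r(\tau,\cdot)=\partial_\tau r(\tau,\cdot)$. Therefore
\[
 a=\int_0^S(S-\tau)\big(r(\tau,\cdot)-r(-\tau,\cdot)\big)d\tau
 \quad\text{obeys}\quad (X+\rho)a=\int_{-S}^Sr\,d\tau-2S .
\]
Multiplying $a$ by a cutoff in $h$ yields 2).

From 2) we get $(ra)'\ge cr$ with $c>0$, and 3) follows by integration.

If 3) holds and an orbit is trapped, then $\int_\R r\,d\tau<\infty$. So $r\to0$
along sequences tending to $\pm\infty$. Then 3) gives $\int_\R r\,d\tau=0$,
which is absurd.
\end{proof}

Property 2) is open in $E$, so $\cT$ is closed. Also
$(X+\rho)\rho=\rho^2+\eta^2+b\eta$ is positive where $2(h-V)>b^2$. This proves
Theorem \ref{thm:class}~i) except for countability.

Lift $\theta$ to $\R$ and let $\tilde b$ be a primitive of $b$. As observed in
\cite{CHS2},
\begin{equation}\label{eq:mono}
 (\rho-\tilde b(\theta))'=\eta^2 .
\end{equation}
If $\tilde b(\theta)$ is bounded on a half-orbit, then $\int\eta^2d\tau<\infty$
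there, and $\eta\to0$ because $\eta'$ is bounded. The limit set is then an
invariant subset of $\{\eta=0\}$, so it consists of fixed points.

\begin{lemma}\label{lem:conv}
Let $E<E_*$. All limit sets in $\T^*_E$ consist of fixed points. If also
$E\notin\cV$, every trapped orbit converges to a point of $\cF^+$ as
$\tau\to-\infty$ and to a point of $\cF^-$ as $\tau\to+\infty$.
\end{lemma}
\begin{proof}
We check that $\tilde b(\theta)$ is bounded on each orbit. This is clear if
$\Phi=0$ or $E<\max V$. In the remaining case \eqref{eq:mono} shows that
$\tilde b(\theta(\tau))$ cannot increase by more than $2\sqrt{2(E-\min V)}$ over
any time interval. Since $\Phi<0$, this bounds the possible decrease of
$\theta$. By the definition of $E_*$, it also prevents the orbit from crossing a
certain interval $[\theta_1,\theta_2]$, or any of its $2\pi$-translates, from
left to right. So $\theta$ is bounded.

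Let $E\notin\cV$. Each limit set is connected, so it lies in $\cF^+$ or in
$\cF^-$. For a trapped orbit the backward limit set must lie in $\cF^+$ and the
forward one in $\cF^-$. If the former is not a point, it contains an arc of the
curve $\{\eta=0\}\cap\T^*_E$. The eigenvalue transversal to this arc of fixed
points is $-\rho<0$, so its interior points are Lyapunov stable in $\T^*_E$. A
stable fixed point cannot be a backward limit point of another orbit. The
forward limit set is treated in the same way.
\end{proof}

The next result completes the proof of Theorem \ref{thm:class}~i). For
hyperbolic saddles, the transversality in its proof is the Melnikov computation
of \cite[Lemma A.3]{CHS2}.

\begin{prop}\label{prop:count}
Only countably many energies carry an orbit running from a point of $\cF^+$ to a
point of $\cF^-$.
\end{prop}
\begin{proof}
The initial point $z_0$ of such an orbit is not a sink in its energy surface.
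Its eigenvalues in $\T^*$ are therefore $0$, $\lambda$ and $-\rho(z_0)-\lambda$,
with $\lambda\ge0$. Let $W$ be a local center-unstable manifold at $z_0$. It is
a locally invariant $C^2$ surface containing every backward orbit that stays in
a small neighborhood $O$ of $z_0$. If $O$ is small enough, then along these
orbits $r\le \e^{-\rho(z_0)|\tau|/2}$, while vectors tangent to $W$ are
$\mathcal O(\e^{\rho(z_0)|\tau|/4})$. Choose a center-stable surface $W'$ and a
neighborhood $O'$ at the final point in the same way.

Countably many such $O$ and $O'$ cover all initial and final points. So it
suffices to show that $h$ is locally constant on each set
\[
 Z=\{z:\phi_{-\tau}z\in O\text{ and }\phi_\tau z\in O'\text{ for }\tau\ge n\}
 \subseteq\phi_nW\cap\phi_{-n}W' .
\]
Let $w$ be tangent to both surfaces at $z\in Z$. Integrating \eqref{eq:twist}
over the two half-lines gives
\[
 dh(w)\int_{-\infty}^0r\,d\tau=\alpha(w)=-dh(w)\int_0^\infty r\,d\tau .
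\]
Thus $dh(w)=\alpha(w)=0$, and $w\in\R X$ by \eqref{eq:ker}. The surfaces are
therefore transversal at $z$. Near $z$ their intersection is a single curve,
which must be the orbit of $z$.
\end{proof}

\begin{remark}\label{rem:compare}
Under the hypotheses of \cite[Theorem 6.4]{CHS2} the fixed points are
hyperbolic, so by Lemma \ref{lem:conv} the trapped orbits are exactly the
exceptional ones. In \cite[Subsection 13.2]{CHS2} every orbit converges to
hyperbolic fixed points and none is exceptional. In
\cite[Subsection 13.3]{CHS2} the function $\rho-\rho_{E'}(\theta)$ used there
satisfies Lemma \ref{lem:escape} 2). In all these cases the energies considered
lie outside $\cT$.
\end{remark}

\section{The classical flow for general flux}\label{sec:general}

Assume Condition \ref{cond:simple}, and let $E>0$. Write $k=\sqrt{2h}$ and
$(\eta,\rho)=k(\cos\omega,\sin\omega)$. On the torus $\T^*_E$,
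\begin{equation}\label{eq:torus}
 \theta'=k\cos\omega,\qquad\omega'=k\cos\omega+b(\theta),
\end{equation}
and $\operatorname{div}X=-\rho$ with respect to $d\theta\,d\omega$. The fixed
points are $(\theta_j,0,\pm k)$ with $b(\theta_j)=0$, and they are hyperbolic.
The point in $\cF^+$ is a sink if $b'(\theta_j)>0$ and a saddle otherwise. The
point in $\cF^-$ is a saddle if $b'(\theta_j)>0$ and a source otherwise.

For a fixed point or periodic orbit let $\bar\rho$ be the mean of $\rho$. By
\eqref{eq:twist} a periodic orbit has multiplier $\exp(-\oint\rho\,d\tau)$. It
is attracting if $\bar\rho>0$ and repelling if $\bar\rho<0$. We call it
\emph{neutral} if $\bar\rho=0$; it is then trapped.

Let $\cE_1$ be the set of $E>0$ with a saddle connection, possibly homoclinic,
that does not run from $\cF^-$ to $\cF^+$. Let $\cE_2$ be the set of $E>0$ with
a neutral periodic orbit.

\begin{lemma}\label{lem:E12}
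$\cE_1$ is countable and $\cE_2$ has measure zero.
\end{lemma}
\begin{proof}
Proposition \ref{prop:count} covers connections from $\cF^+$ to $\cF^-$.
Consider one between two saddles in $\cF^+$. As $E$ varies, the two separatrices
sweep out surfaces. Let $w$ be tangent to both. By \eqref{eq:twist},
\[
 \frac d{d\tau}\big[r\,(\alpha-dk)(w(\tau))\big]=r(k-\rho)\,dk(w).
\]
The bracket tends to $0$ at $-\infty$, where $w(\tau)$ is bounded and $r\to0$.
The stable eigenvalue of the final saddle is $-k-\lambda$ with $\lambda>0$, and
$\alpha-dk$ annihilates the tangent to the curve of saddles. Hence
$(\alpha-dk)(w(\tau))=\mathcal O(\e^{-(k+\lambda/2)\tau})$. Since
$r\le\e^{k\tau}$, the bracket also tends to $0$ at $+\infty$.

Now $k-\rho\ge0$ and $k-\rho\not\equiv0$, so $dk(w)=0$, and then $\alpha(w)=0$.
The surfaces are transversal, and countability follows as in Proposition
\ref{prop:count}. For two saddles in $\cF^-$ use $\alpha+dk$ and exchange the
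two time directions.

Near a neutral orbit let $f(u,E)$ be the return map on a transversal with
coordinates $(u,E)$. Integrating \eqref{eq:twist} over a period shows that
$\partial_Ef\ne0$. So the fixed points of $f$ form a smooth graph $E=e(u)$, and
the neutral ones are critical points of $e$. Countably many such graphs contain
all neutral orbits, and Sard's theorem applies.
\end{proof}

We use the Poincar\'e--Bendixson--Maier theorem \cite[Chapter 2]{NZ}. For a flow
on a compact surface with finitely many fixed points, a limit set containing no
non-trivial recurrent orbit is a fixed point, a periodic orbit, or a union of
fixed points and connecting orbits. In the last case it contains a cycle of
saddle connections, which forces $E\in\cE_1$. Consequently
\begin{equation}\label{eq:PB}
 \text{for $E\notin\cQ\cup\cE_1$ every limit set is a fixed point or a periodic
 orbit.}
\end{equation}

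\begin{lemma}\label{lem:giroux}
If $E\in\cG$, then $E\notin\cQ$, and $\T^*_E$ contains only finitely many
periodic orbits, all of them hyperbolic.
\end{lemma}
\begin{proof}
Take $a$ from Lemma \ref{lem:escape}. On $\Gamma=\{a=0\}\cap\T^*_E$ we have
$Xa>0$. So $\Gamma$ is a finite union of circles, each orbit crosses it at most
once, and no recurrent orbit meets it.

Let $w$ be the contact vector field with $\alpha(w)=a$. Then
$dh(w)=d\alpha(X,w)+\rho a=(X+\rho)a$, so $w$ is transversal to $\T^*_E$. The
contact structure is tight, being covered by the standard one on $\R^3$. We
apply Giroux's criterion \cite[Section 4.8]{Ge}: if a contact vector field $w$
in a tight contact manifold is transversal to a torus, then the set
$\{\alpha(w)=0\}$ on the torus is non-empty and has no contractible component.
Every recurrent orbit thus lies in the complement of a non-contractible circle.
This complement is planar, so the orbit is periodic or constant.

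On $\{a\neq0\}$ we have $\operatorname{div}(X/a)=-a^{-2}(X+\rho)a<0$. By
Stokes' theorem no compact region in $\{a\ne0\}$ is bounded by periodic orbits.
Since $\{a\ne0\}$ has finite topological type, there are only finitely many
periodic orbits. None is neutral, because $E\notin\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} ii)]
Lemmas \ref{lem:conv} and \ref{lem:giroux} give
$\cQ\subseteq\cT\cap[E_*,\infty)$. Let $E>0$ lie outside
$\cQ\cup\cE_1\cup\cE_2$. By \eqref{eq:PB}, a trapped orbit would run from a
limit set with $\bar\rho>0$ to one with $\bar\rho<0$. The first cannot be
attracting and the second cannot be repelling, so both are saddles. This
contradicts $E\notin\cE_1$. Hence
$\cT\setminus\cQ\subseteq\{0\}\cup\cE_1\cup\cE_2$.
\end{proof}

\begin{lemma}\label{lem:lyap}
Each $E_0\in\cG\setminus\cE_1$ lies in an open interval $J'\subseteq\cG$ with
the following properties. The fixed points and periodic orbits with energy in
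$J'$ form finitely many disjoint smooth families $K_1,\dots,K_N$. For each real
$\chi\in C_0^\infty(h^{-1}(J')\setminus\bigcup_jK_j)$ there is
$\ell\in C_0^\infty(\T^*)$ with $X\ell\ge\chi^2$.
\end{lemma}
\begin{proof}
At energy $E_0$, list first the sources and repelling orbits, then the saddles
in $\cF^-$, then those in $\cF^+$, and last the sinks and attracting orbits. By
\eqref{eq:PB} and Lemma \ref{lem:giroux}, every other orbit runs from an earlier
to a later member of this finite list. So the list is a Morse decomposition.
Morse decompositions persist under small perturbations \cite{Co}, and by
hyperbolicity the perturbed Morse sets are the continued orbits. This gives $J'$
and the $K_j$.

Take a compact interval $I\subset J'$ with $h(\supp\chi)$ in its interior. The
$K_j$ induce a Morse decomposition of $h^{-1}(I)$. Hence each $z\in\supp\chi$
lies outside some attractor--repeller pair in $h^{-1}(I)$. Choose a smooth
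$0\le\ell_0\le1$ equal to $1$ near the attractor and to $0$ near the repeller.
Following \cite{FS}, put $\ell_1=\int_{-S}^S\ell_0\circ\phi_\tau\,d\tau$, so
that $X\ell_1=\ell_0\circ\phi_S-\ell_0\circ\phi_{-S}$.

For large $S$, at each point of $h^{-1}(I)$ either $\ell_0\circ\phi_S=1$ or
$\ell_0\circ\phi_{-S}=0$, and near $z$ both hold. So $X\ell_1\ge0$ on
$h^{-1}(I)$, and $X\ell_1=1$ near $z$. Add finitely many such functions and
multiply by a large non-negative cutoff in $h$ supported in $I$.
\end{proof}

\section{Limiting absorption principle}\label{sec:LAP}

Let $\Psi^s$ be the class of Weyl operators whose symbols obey
\[
 |\partial_x^\beta\partial_\xi^\gamma q|\le
 C_{\beta\gamma N}\jx^{s-|\beta|}\langle\xi\rangle^{-N}
 \quad\text{for all }\beta,\gamma,N .
\]
Fix a smooth $F=F(r)\ge0$ equal to $0$ for $r\le R_0$ and to $1$ for
$r\ge2R_0$. For $\chi\in C_0^\infty(\T^*)$ put $\chi^w=\Op(F\chi)$. By the
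functional calculus, $f(H)-f(h)^w\in\Psi^{-1}$ for $f\in C_0^\infty(\R)$.
Operators in $\Psi^{-1}$ are compact.

The dilation $(D_Ru)(x)=R^{-1}u(x/R)$ transforms $H$, away from the origin, into
the semiclassical quantization of $h$ with $\hbar=1/R$.

\begin{proof}[Proof of Theorem \ref{thm:LAP}]
Let $E\notin\cT$, take $a$ from Lemma \ref{lem:escape}, and put
$A=\Op(Fra)\in\Psi^1$. Nelson's commutator theorem, with comparison operator
$\jx$, shows that $A$ is essentially self-adjoint on $\mathcal S$ and that
$L^{2,1}\subseteq D(A)$. The commutators $[H,A]$ and $[[H,A],A]$ lie in
$\Psi^0$, and $(H+i)^{-1}$ preserves $\mathcal S$. So $H$ is of class $C^2(A)$.

By \eqref{eq:poisson}, $i[H,A]=((X+\rho)a)^w$ modulo $\Psi^{-1}$. If $f$ is
supported close to $E$, then $f(h)^2(X+\rho)a\ge cf(h)^2$, and the sharp
G{\aa}rding inequality gives \eqref{eq:mourre}. Mourre's theorem \cite{Mo}, in
the form \cite[Theorem 7.4.1]{ABG}, gives the assertion on eigenvalues. Away
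from them it gives a locally uniform resolvent bound from $(L^2,D(A))_{1/2,1}$
to its dual. This space contains $B$, so \eqref{eq:LAP} follows. The singular
continuous part of $H$ is thus carried by $\cT$, and the last assertion follows
from Theorem \ref{thm:class}~i).

Conversely assume \eqref{eq:mourre}. Let $(y(s),\xi(s))$, $0\le s\le s_1$, be a
piece of a classical trajectory with energy $E$ and $y(s)\ne0$. Let $u_R$ be the
normalized Gaussian of width $R^{1/2}$ centered at $(Ry(0),\xi(0))$, and put
$w_R(s)=\e^{-isRH}f(H)u_R$. We have $f(H)u_R-u_R\to0$ as $R\to\infty$.

By the propagation of coherent states \cite{Hp}, $w_R(s)$ is within $o(1)$ of a
normalized Gaussian of width $\mathcal O(R^{1/2})$ centered at
$(Ry(s),\xi(s))$, uniformly in $s$. In particular it tends weakly to zero. Since
also $\|\jx^2w_R(s)\|=\mathcal O(R^2)$, we get
$\|\jx w_R(s)\|=R|y(s)|+o(R)$. Now integrate \eqref{eq:mourre} in the state
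$\e^{-itH}u_R$ over $0\le t\le Rs_1$, divide by $R$ and let $R\to\infty$. The
result is
\[
 cs_1\le C\big(|y(0)|+|y(s_1)|\big).
\]
This is property 3) of Lemma \ref{lem:escape}, so $E\notin\cT$.
\end{proof}

\section{Propagation estimates and projections}\label{sec:proj}

In this section and the next we assume Condition \ref{cond:simple}. Fix
$E_0\in\cG\setminus(\cE_1\cup\sigma_{pp}(H))$. Take $J'$ as in Lemma
\ref{lem:lyap} and free from eigenvalues. Let $J\subset J'$ be a compact
interval with $E_0$ in its interior. A superscript $J$ on a set means its
intersection with $h^{-1}(J)$.

For $\psi\in\Ran1_J(H)$ write $\psi(t)=\e^{-itH}\psi$. Then
\begin{gather}
 \int\|\jx^{-1}\psi(t)\|^2dt\le C\|\psi\|^2,\label{eq:smooth}\\
 \lim_{L\to\infty}\sup_{t\ge1}\|1_{\{r>Lt\}}\psi(t)\|=0 .\label{eq:maxvel}
\end{gather}
The first bound follows from \eqref{eq:LAP}. The second follows by density from
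$\|\jx\e^{-itH}u\|=\mathcal O(t)$ for $u\in\mathcal S$.

Let $v$ stand for $r/t$. For $c\in C_0^\infty(\T^*\times[0,\infty))$ the
operators $c_t=\Op(Fc(z,r/t))$, $t\ge1$, are bounded in $\Psi^0$. With
$\mathbf D=\partial_t+i[H,\cdot]$ we have
\begin{equation}\label{eq:D}
 \mathbf Dc_t=\Op(t^{-1}F\,Yc)\mod\Psi^{-2},\qquad
 Y=v^{-1}X+(\rho-v)\partial_v ,
\end{equation}
uniformly in $t$. On $K_j$ define $g=\int_{-\infty}^0r\,d\tau$ if $\bar\rho>0$,
and $g=-\int_0^\infty r\,d\tau$ if $\bar\rho<0$. Extend $g$ smoothly to a
neighborhood. The function $m=(X+\rho)g$ equals $1$ on $K_j$, and
\begin{equation}\label{eq:Yu}
 Y(vg)=m-vg .
\end{equation}
Put $\Lambda_j=\{(z,v):z\in K_j,\ vg(z)=1\}$. This set is empty if
$\bar\rho<0$.

\begin{lemma}\label{lem:prop}
\begin{enumerate}[\normalfont i)]
\item If $\chi\in C_0^\infty(\T^*)$ vanishes near $\bigcup_jK_j^J$, then
\[
 \int\|\jx^{-1/2}\chi^w\psi(t)\|^2dt\le C\|\psi\|^2 .
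\]
\item If $c$ vanishes near $\bigcup_j\Lambda_j^J$, then
$\int_1^\infty t^{-1}\|c_t\psi(t)\|^2dt<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a partition of unity we may assume that the symbol is real and supported
close to one point, $z_0$ or $(z_0,v_0)$. If $h(z_0)\notin J$, then composing
the operator with a suitable $f(H)$, $f=1$ on $J$, gives an element of
$\Psi^{-1}$, and \eqref{eq:smooth} applies. So let $h(z_0)\in J$.

For i) take $\ell$ from Lemma \ref{lem:lyap}. The sharp G{\aa}rding inequality
gives
\[
 i[H,\ell^w]\ge\chi^w\jx^{-1}\chi^w-C\jx^{-2}.
\]
Integrate this in the state $\psi(t)$ and use \eqref{eq:smooth}.

If $z_0\notin\bigcup_jK_j$, then ii) follows from i), since $r\le Ct$ on the
support of $c$. Otherwise $z_0\in K_j^J$ and $u_0=v_0g(z_0)\ne1$. Choose
$G\in C_0^\infty(\R)$, constant on an interval around $1$, such that
$(1-u)G'(u)\ge0$ with strict inequality at $u_0$. Choose $\chi\ge0$ equal to $1$
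near $K_j^J$. Take its support so close to $K_j$ that there $g\ne0$ and $m$ lies
in that interval. By \eqref{eq:Yu},
\[
 Y\big(\chi G(vg)\big)=\chi\,G'(vg)(m-vg)+v^{-1}G(vg)X\chi .
\]
The first term is non-negative, and positive at $(z_0,v_0)$. The second
contributes the symbol $r^{-1}G(vg)X\chi$ to \eqref{eq:D}, whose expectation is
integrable by i) and \eqref{eq:smooth}. Conclude as for i).
\end{proof}

Choose real $\chi_j\in C_0^\infty(\T^*)$ with disjoint supports, equal to $1$
near $K_j^J$. We follow the smoothness method of \cite{He,Ya}.

\begin{prop}\label{prop:proj}
The strong limits $P_j=\lim_{t\to\infty}\e^{itH}\chi_j^w\e^{-itH}1_J(H)$ exist
and do not depend on the choice of $\chi_j$. They are mutually orthogonal
projections commuting with $H$, and $\sum_jP_j=1_J(H)$. If $\bar\rho<0$ on
$K_j$, then $P_j=0$.
\end{prop}
\begin{proof}
Let $\chi\in C_0^\infty(\T^*)$ be locally constant near $\bigcup_jK_j^J$. Then
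\[
 i[H,\chi^w]=\tilde\chi^w\jx^{-1/2}B_1\jx^{-1/2}\tilde\chi^w
 +\jx^{-1}B_2\jx^{-1},
\]
with $B_1,B_2$ bounded and $\tilde\chi$ as in Lemma \ref{lem:prop}~i). By Kato's
smoothness argument, $1_J(H)\e^{itH}\chi^w\psi(t)$ converges. The factor
$1_J(H)$ can be dropped, because $[f(H),\chi^w]$ is compact for
$f\in C_0^\infty(J)$ and $\psi(t)\to0$ weakly. The limit $P(\chi)$ commutes with
$H$. For the same reason $\chi\mapsto P(\chi)$ is a $*$-homomorphism, and
$P(f(h))=1_J(H)$ if $f=1$ near $J$.

Suppose that $\chi$ vanishes near every $K^J_j$ with $\bar\rho>0$. Apply Lemma
\ref{lem:prop}~ii) to $\chi$ times a cutoff to $v\le L$, and use
\eqref{eq:maxvel}. This gives $\liminf_{t\to\infty}\|\chi^w\psi(t)\|=0$, so
$P(\chi)=0$. All assertions follow.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $K_j$ be the family of fixed points $(\theta_j,0,k)$. For $E_0$ outside a
countable set and $J$ small, the following holds. If $b'(\theta_j)<0$, then
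$P_j=0$. If $b'(\theta_j)>0$, then $\Ran P_j=1_J(H)\cH_j$.
\end{prop}
\begin{proof}
The function $b$ takes both signs. Multiplying it by a suitable positive
function, equal to $1$ near its zeros, gives a field $\hat b$ with zero flux and
the same simple zeros. Let $\hat H$ be the operator of \cite{CHS2} for $\hat b$.
By Theorem \ref{thm:class}~i) and Lemma \ref{lem:E12}, this section applies also
to $\hat H$ once countably many $E_0$ are discarded. Let $\hat P_j$ be the
corresponding projection.

We use \cite[Theorems 9.2, 11.1 and 11.2]{CHS2}. For $V=0$, zero flux, simple
zeros, and an interval without exceptional energies or eigenvalues, they state
the following. The channel projection of an unstable zero vanishes. That of a
stable zero has the same range as $\Omega_j$ in the high energy regime, away
from a discrete set of resonances, and as $\bar\Omega_j$ in the low energy
regime. We discard the resonances too. The projection of \cite{CHS2} localizes
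in $\theta$ only. It equals $\hat P_j$, because for zero flux there are no
periodic orbits and the projection of $(\theta_j,0,-k)$ vanishes.

Take $\chi_j$ supported in a sector where $b=\hat b$. Then
$(H-\hat H)\chi_j^w\in\Psi^{-2}$. The proof of Proposition \ref{prop:proj}
therefore gives the existence of the strong limits of
$\e^{itH}\chi_j^w\e^{-it\hat H}1_J(\hat H)$ and
$\e^{it\hat H}\chi_j^w\e^{-itH}1_J(H)$. They define mutually inverse unitary
maps between $\Ran\hat P_j$ and $\Ran P_j$, and corresponding vectors satisfy
$\|\e^{-itH}\psi-\e^{-it\hat H}\hat\psi\|\to0$. The comparison dynamics for $b$
and $\hat b$ coincide. So the statements for $\hat H$, including the existence
of the wave operators, carry over to $H$.
\end{proof}

\section{Wave operators for spirals and asymptotic completeness}
\label{sec:spiral}

\subsection{Existence}
Let $K$ be a family of attracting periodic orbits with energies in $\cG$. Define
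$g$ and $\Lambda$ as above. We regard $\Lambda$ as a surface in
$T^*(\R^2_y\setminus\{0\})$, with $y=x/t$ and $v=|y|$. Then $Y$ is the Hamilton
field of $h$ minus $y\cdot\partial_y$, and it is tangent to $\Lambda$ by
\eqref{eq:Yu}.

Vectors tangent to $K$ grow at most linearly under the flow, so
\eqref{eq:twist} gives $\alpha=g\,dh$ on $K$. Hence $y\cdot d\xi=dh$ on
$\Lambda$. Thus $\Lambda$ is an exact Lagrangian surface:
\[
 \xi\cdot dy=dS\ \text{ on }\Lambda,\qquad S=y\cdot\xi-h .
\]
The Hamilton flow from time $1$ to time $s$ is $\exp((\ln s)Y)$ followed by the
dilation $y\mapsto sy$. It maps $\Lambda$ onto its dilate, and adding the
classical action to $S$ gives the phase $sS$.

Loops produce caustics, so we replace the explicit formula of \cite{CHS1} by
Maslov's canonical operator. Let $L^2(\Lambda)$ be the space of square
integrable half-densities with values in the Maslov bundle. Let $T_s$ be the
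unitary push-forward by $\exp((\ln s)Y)$. Let $\cM_t$ be the canonical operator
of $(\Lambda,S)$ with $\hbar=1/t$, followed by $D_t$. Where $\Lambda$ is a graph
over $y$ and $\phi=\phi_0|dy|^{1/2}$, we have
\[
 (\cM_t\phi)(x)=t^{-1}\e^{itS(x/t)}\phi_0(x/t)
\]
up to a constant phase. Elsewhere the analogous formula holds after a partial
Fourier transformation.

We use the standard properties of this operator \cite{MF}. There is an integer
$n$ such that the following holds for smooth $\phi$ supported over a fixed
compact energy interval. A change of charts changes $\cM_t\phi$ by
$\mathcal O(t^{-1}\|\phi\|_{C^n})$ in norm. With the same error,
pseudodifferential operators act by multiplying $\phi$ by their symbols. We have
$\|\cM_t\phi\|\to\|\phi\|$. Finally, the WKB theorem for bounded semiclassical
times, together with the description of the flow above, gives
\begin{equation}\label{eq:WKB}
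 \|\e^{-i(s-1)tH}\cM_t\phi-\cM_{st}T_s\phi\|\le Ct^{-1}\|\phi\|_{C^n},
 \qquad1\le s\le2 .
\end{equation}

The orbits of $Y$ in $\Lambda$ are the circles $h={\rm const}$. So the flow is a
shear, and $\|T_s\phi\|_{C^n}\le C(1+\ln s)^n\|\phi\|_{C^n}$. Summing
\eqref{eq:WKB} over dyadic times shows that
\begin{equation}\label{eq:Omega}
 \Omega_K\phi=\lim_{t\to\infty}\e^{itH}\cM_tT_t\phi
\end{equation}
exists, and that
\begin{equation}\label{eq:cook}
 \|\e^{itH}\cM_t\phi-\Omega_KT_t^{-1}\phi\|\le Ct^{-1}\|\phi\|_{C^n}.
\end{equation}
By the properties just listed, $\Omega_K$ extends to an isometry on
$L^2(\Lambda)$ with $H\Omega_K=\Omega_Kh$. If $K$ continues the family $K_j$ of
Section \ref{sec:proj}, then $1_J(H)\Ran\Omega_K\subseteq\Ran P_j$.

\subsection{Completeness}
\begin{prop}\label{prop:spiral}
If $K$ continues $K_j$, then $\Ran P_j=1_J(H)\Ran\Omega_K$.
\end{prop}
\begin{proof}
Fix $\epsilon>0$ with $3\epsilon(n+1)<1$. All symbols below are constant outside
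a compact subset of $\{y\ne0\}$, and constants are quantized as multiples of the
identity. The semiclassical calculus with $\hbar=1/t$ applies to them. In
particular $\mathbf Dq_t=t^{-1}(Yq)_t+\mathcal O(t^{-2})$.

\medskip\noindent{\bf Step I} (defining functions). Let $\gamma_1=vg-1$, and let
$\gamma_2$ be a defining function of the surface $K$. Together they define
$\Lambda$. We have $Y\gamma_1=-\gamma_1+\mu_1\gamma_2$ and
$Y\gamma_2=\mu_2\gamma_2$ with smooth $\mu_1,\mu_2$.

A closed $Y$-orbit in $\Lambda$ has period
$\oint v\,d\tau=\oint\rho\,d\tau$, because $dv/d\tau=v(\rho-v)$. The integral of
$\mu_2$ over it is the logarithm of the multiplier, $-\oint\rho\,d\tau$. So
$\mu_2$ has mean $-1$ on each orbit. Multiplying $\gamma_2$ by a positive
function we arrange that $\mu_2=-1$ on $\Lambda$. Multiplying it by a large
constant we arrange that $|\mu_1|<\epsilon$ on $\Lambda^J$.

Let $c=\kappa(h)\zeta$, where $\kappa\in C_0^\infty(J')$ equals $1$ near $J$,
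and $\zeta$ equals $1$ near $\Lambda$ and is supported in a thin tubular
neighborhood. Put $\gamma=(c\gamma_1,c\gamma_2,1-c)^{\rm tr}$. There is a smooth
compactly supported matrix function $L$ such that
\begin{equation}\label{eq:L}
 Y\gamma=L\gamma\ \text{ everywhere},\qquad
 \tfrac12(L+L^*)\le-1+\epsilon\ \text{ near }\Lambda^J .
\end{equation}
Indeed, the zeros of $\gamma$ lie in $\Lambda$, and near $\Lambda$ we have
$Yc=0$. There we use the triangular matrix above, with a zero third row and
column. Near $\Lambda^J$ the third component vanishes identically, so there we
may change $L_{33}$ to $-1$. Where $\gamma\ne0$ we use
$|\gamma|^{-2}(Y\gamma)\gamma^{\rm tr}$. Patch these choices by a partition of
unity.

Choose $0\le c'\le1$ equal to $1$ near $\Lambda^J$, and supported in an open set
on which $c=1$ and the inequality in \eqref{eq:L} holds. Put
$\beta=N_0(1-c')$, with $N_0$ so large that everywhere
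\begin{equation}\label{eq:Lbeta}
 \tfrac12(L+L^*)-\beta^2\le-1+\epsilon .
\end{equation}

\medskip\noindent{\bf Step II} (a damped evolution). Let $\psi\in\Ran P_j$.
Lemma \ref{lem:prop}~ii) and \eqref{eq:maxvel} give
\begin{equation}\label{eq:liminf}
 \liminf_{t\to\infty}\|\psi(t)-c_t\psi(t)\|=0 .
\end{equation}
For large $t_0$ let $\varphi$ solve
\[
 (\partial_t+iH+t^{-1}\beta_t^2)\varphi=0,\qquad
 \varphi(t_0)=c_{t_0}\psi(t_0).
\]
Its norm is non-increasing. Since $Yc=N_0^{-1}\beta\,Yc$,
\[
 (\partial_t+iH+t^{-1}\beta_t^2)c_t\psi(t)=t^{-1}\beta_te(t)+\mathcal O(t^{-2}),
 \qquad e(t)=(N_0^{-1}Yc+\beta c)_t\psi(t).
\]
By Lemma \ref{lem:prop}~ii), $t^{-1}\|e(t)\|^2$ is integrable. For
$w=c_t\psi(t)-\varphi(t)$ we obtain
\[
 \frac d{dt}\|w\|^2\le-\frac2t\|\beta_tw\|^2+\frac2t\|\beta_tw\|\,\|e\|
 +\frac C{t^2}\le\frac{\|e\|^2}{2t}+\frac C{t^2},
\]
with $C$ independent of $t_0$. Given $\delta>0$ we can therefore fix $t_0$ so
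that
\begin{equation}\label{eq:close}
 \|c_t\psi(t)-\varphi(t)\|\le\delta\quad\text{for all }t\ge t_0 .
\end{equation}
On the other hand \eqref{eq:L} gives
\[
 (\partial_t+iH)\gamma_t\varphi
 =t^{-1}(L_t-\beta_t^2)\gamma_t\varphi+\mathcal O(t^{-2}).
\]
By \eqref{eq:Lbeta} and G{\aa}rding's inequality, for large $t$,
\[
 \tfrac12\tfrac d{dt}\|\gamma_t\varphi\|^2\le
 (-1+2\epsilon)t^{-1}\|\gamma_t\varphi\|^2+Ct^{-2}\|\gamma_t\varphi\| .
\]
Hence
\begin{equation}\label{eq:gdecay}
 \|\gamma_t\varphi(t)\|=\mathcal O(t^{-1+2\epsilon}).
\end{equation}

\medskip\noindent{\bf Step III} (the WKB form). The third component of
\eqref{eq:gdecay} says that $\varphi=c_t\varphi+o(1)$. If a symbol $q$ vanishes
on $\Lambda$, then $qc$ is a smooth combination of $c\gamma_1$ and $c\gamma_2$.
So $\|q_tc_t\varphi\|=\mathcal O(t^{-1+2\epsilon})$.

Split $c_t\varphi$ by a finite microlocal partition of unity. For each piece,
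after a partial Fourier transformation, $\Lambda$ is locally a graph
$\xi'=\nabla S'(y')$. Write the transformed piece as $\e^{itS'}u(y')$. Up to
$\mathcal O(t^{-\infty})$ the function $u$ has fixed compact support. Taking for
$q$ the components of $\xi'-\nabla S'$, we find
$\|u\|_{H^1}=\mathcal O(t^{2\epsilon})$.

Mollify $u$ at scale $t^{-3\epsilon}$. This changes it by
$\mathcal O(t^{-\epsilon})$ in $L^2$, and the result is
$\mathcal O(t^{3\epsilon(n+1)})$ in $C^n$. Adding the pieces, we get
\[
 \varphi(t)=\cM_t\phi_t+o(1),\qquad t^{-1}\|\phi_t\|_{C^n}\to0,
\]
with $\phi_t$ supported over a fixed compact interval. By \eqref{eq:cook},
$\dist(\e^{itH}\varphi(t),\Ran\Omega_K)\to0$. With \eqref{eq:liminf} and
\eqref{eq:close} this gives $\dist(\psi,\Ran\Omega_K)\le\delta$. The range is
closed and $\delta$ is arbitrary, so $\psi\in\Ran\Omega_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
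Propositions \ref{prop:proj}, \ref{prop:fixed} and \ref{prop:spiral} give
\eqref{eq:AC} after multiplication by $1_J(H)$. The interiors of countably many
such $J$ cover $\cG$ up to a countable set, and a countable set carries no
continuous spectral measure. This proves \eqref{eq:AC}. The remaining statements
follow from Theorems \ref{thm:class}, \ref{thm:LAP} and \ref{thm:loc}~i).
\end{proof}

\section{Fields without zeros}\label{sec:loc}

Throughout this section $V=0$ and $b<0$.

\subsection{The return map}
By \eqref{eq:torus}, $(\theta-\omega)'=|b|>0$. So $\{\omega=\theta\}$ is a
global cross section at every positive energy. On it
$\alpha=|b|\,d\theta+\sin\theta\,dk$. Let $2\pi u$ be the value at $k=0$ of the
solution of $d\theta/dk=-\sin\theta/|b(\theta)|$ through a given point. Then
$(u,E)$ are coordinates on the section, and $\alpha=\beta(u,E)\,du$ with
$\beta>0$.

Let $f_E:\R\to\R$ be the return map in the variable $u$, lifted by following
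$\theta$ continuously. Its rotation number is $\nu(E)\in[0,1]$. Integrate
\eqref{eq:twist} up to the return time $\tau_1$ and use $\alpha(X)=0$. This
gives
\begin{equation}\label{eq:return}
 r(\tau_1)\,\beta(f_E(u),E)\,df=\beta(u,E)\,du
 +\Big(\int_0^{\tau_1}r\,d\tau\Big)dE .
\end{equation}
In particular $\partial_Ef_E>0$. By the classical theory of circle
diffeomorphisms \cite{Hr1}, $\nu$ is continuous and non-decreasing, it takes
each irrational value at most once, and
$\cQ=\{E>0:\nu(E)\notin\mathbb Q\}$.

\begin{lemma}\label{lem:dioph}
For almost every $E\in\cT$ there is a smooth $g>0$ on $\T^*_E$ with
$(X+\rho)g=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:class}~ii), $\nu(E)$ is irrational for almost every
$E\in\cT$. We show that it is Diophantine for almost every such $E$; compare
\cite{T}.

On a compact energy interval the chain rule gives $\partial_Ef_E^q\ge c>0$ for
all iterates $q\ge1$. There is $u$ with $f_E^q(u)-u=q\nu(E)$. Suppose that
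$0<|\nu(E)-p/q|<q^{-4}$ with $q$ large. Changing $E$ by at most $c^{-1}q^{-3}$
then produces a solution of $f^q(u)=u+p$. Thus $E$ lies outside the interval
$\nu^{-1}(p/q)$, but within $c^{-1}q^{-3}$ of it. These $E$ form a set of
measure at most $2c^{-1}q^{-3}$. The sum over $0\le p\le q$ and over $q$
converges, and the Borel--Cantelli lemma gives the claim.

By the Herman--Yoccoz theorem \cite{Hr1,Yo}, a smooth circle diffeomorphism with
Diophantine rotation number is smoothly conjugate to a rotation. So there is a
smooth periodic $\varrho>0$ with $(\varrho\circ f_E)f_E'=\varrho$. By
\eqref{eq:return}, the quantity $r\beta/\varrho$ takes the same value at
consecutive returns. Hence $g=\beta/\varrho$ extends smoothly from the section
to $\T^*_E$ in such a way that $rg$ is constant along orbits.
\end{proof}

\subsection{Decay of generalized eigenfunctions}
The level sets of $rg$ are classical barriers. We combine them with a
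Borel--Cantelli argument and spectral averaging, in the spirit of the
one-dimensional localization proofs \cite{KMP,SW}.

For $n\ge2$ let $H_n$ be the Dirichlet realization of $\frac12(p-\mathbf a)^2$
in the annulus $\{2^n/n<r<n2^n\}$. Since $H_n\ge\frac14p^2-C$, it has
$\mathcal O(n^24^n)$ eigenvalues in a given bounded interval. As
$\sum_n n^24^n2^{-5n/2}<\infty$, almost every $E$ satisfies
\begin{equation}\label{eq:gap}
 \dist(E,\sigma(H_n))\ge2^{-5n/2}\quad\text{for all large }n .
\end{equation}
Let $\cN$ be a Borel null set containing $0$ and all $E\in\cT$ for which
\eqref{eq:gap} or the conclusion of Lemma \ref{lem:dioph} fails. It depends only
on $b$.

\begin{prop}\label{prop:decay}
Let $E\in\cT\setminus\cN$. If $(H-E)u=0$ and $u\in L^{2,s}$ for some $s\in\R$,
then $u\in L^{2,s}$ for all $s$.
\end{prop}
\begin{proof}
Extend $g$ to a smooth positive function on $\T^*$. Put
$a=\chi(|y|g)\kappa(h)$, where $\kappa\in C_0^\infty(\R)$ equals $1$ near $E$.
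Choose $\chi\in C_0^\infty(0,\infty)$ so that $a=1$ near
$\{h=E,\ 1\le|y|\le2\}$. By \eqref{eq:poisson}, $\{h,a\}$ vanishes on the
regular level set $h=E$. So $\{h,a\}=(h-E)c$, with $c$ smooth and compactly
supported in $\{y\ne0\}$.

Let $\hbar=2^{-n}$ and $P=\frac12(-i\hbar\nabla_y-\mathbf a)^2-E$, and let hats
denote semiclassical Weyl quantization. Away from $y=0$ the Weyl calculus gives
\[
 [P,\hat a]=-i\hbar\,\widehat{(h-E)c}+\mathcal O(\hbar^3)
 =-\tfrac{i\hbar}2(P\hat c+\hat cP)+\mathcal O(\hbar^3),
\]
that is,
\begin{equation}\label{eq:intertw}
 P\big(\hat a+\tfrac{i\hbar}2\hat c\big)
 =\big(\hat a-\tfrac{i\hbar}2\hat c\big)P+\mathcal O(\hbar^3).
\end{equation}

Take $\zeta\in C_0^\infty(\R^2\setminus\{0\})$ equal to $1$ near the projection
of $\supp a$. Put
\[
 u_n=D_{2^n}^{-1}u,\qquad
 w=\zeta\big(\hat a+\tfrac{i\hbar}2\hat c\big)\zeta u_n,\qquad
 m_n=\|u\|_{L^2(2^n\le r\le2^{n+1})} .
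\]
Let $M_n=\sum_{|j|\le j_0}m_{n+j}$, with $j_0$ so large that
$\supp\zeta\subset\{2^{-j_0}<|y|<2^{j_0}\}$. For large $n$ we have $Pu_n=0$ on
this annulus. Commutators of $P$ with $\zeta$ contribute
$\mathcal O(\hbar^\infty)M_n$, because their supports are disjoint from those of
the symbols. So \eqref{eq:intertw} gives $\|Pw\|\le C\hbar^3M_n$.

For large $n$ the function $D_{2^n}w$ lies in the domain of $H_n$, and
\eqref{eq:gap} gives $\|w\|\le C\hbar^{1/2}M_n$. Since $P$ is elliptic off
$h=E$, we also have $\|u_n-w\|_{L^2(1\le|y|\le2)}\le C\hbar M_n$. Thus
\[
 m_n\le C2^{-n/2}\sum_{|j|\le j_0}m_{n+j}\quad\text{for all large }n .
\]
A bound $m_n=\mathcal O(2^{\sigma n})$ therefore improves to
$\mathcal O(2^{(\sigma-1/2)n})$. Iterate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
\begin{proof}[Proof of ii)]
The operator $\jx^{-2}(H+i)^{-1}$ is Hilbert--Schmidt. We use the expansion in
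generalized eigenfunctions \cite{PSW}. It provides a measure $\mu$, with the
same null sets as the spectral measure of $H$, such that
\[
 \jx^{-2}1_I(H)\jx^{-2}=\int_I\Pi(E)\,d\mu(E)
\]
for bounded Borel sets $I$. For $\mu$-almost every $E$, the operator
$\Pi(E)\ge0$ has trace $1$, and $\jx^2\Ran\Pi(E)$ consists of solutions of
$(H-E)u=0$. By Proposition \ref{prop:decay}, $\mu$-almost every
$E\in\cT\setminus\cN$ is an eigenvalue. There are only countably many
eigenvalues, so $\mu$ is pure point on $\cT\setminus\cN$. The same proposition
gives the decay.
\end{proof}

\begin{proof}[Proof of i)]
We have $\sigma_{ess}(H)=[0,\infty)$ by \cite[Theorem 6.1]{CFKS}. By ii),
$1_\cT(H)\cH_{ac}=0$. Theorem \ref{thm:LAP} now gives
$\cH_{ac}=1_\cG(H)\cH_c$ and $\sigma_{ac}(H)=\overline\cG$. On each component of
$\cG$ the function $\nu$ is continuous and rational, hence constant. Conversely,
if $\nu$ is constant on an open interval, its value is rational. By Theorem
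\ref{thm:class}~ii), $\cG$ then has full measure in that interval.
\end{proof}

\begin{proof}[Proof of iii)]
Each $H_\lambda=H+\lambda W$ has the form \eqref{eq:H}, with the same $\cT$ and
$\cN$. Spectral averaging \cite[Section 4]{CH} states that, for bounded
intervals $I$ and $u\in L^2$, the measure
\[
 \int_I\|1_{(\cdot)}(H_\lambda)W^{1/2}u\|^2d\lambda
\]
is absolutely continuous. So $W^{1/2}1_\cN(H_\lambda)=0$ for almost every
$\lambda$. For such $\lambda$ consider the expansion above for $H_\lambda$. For
$\mu$-almost every $E\in\cN$, the solutions in $\jx^2\Ran\Pi(E)$ vanish on the
open set $\{W>0\}$. By unique continuation $\Pi(E)=0$. Since $\Pi(E)$ has trace
$1$, it follows that $\mu(\cN)=0$. Now use ii) and Theorem \ref{thm:LAP}.
\end{proof}

\begin{proof}[Proof of iv)]
For an open interval $I\subset(0,\infty)$ let $O_I$ be the set of $b<0$ with
$I\not\subseteq\cT$. It is open by Lemma \ref{lem:escape}. By Baire's theorem
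and i), it suffices to prove that it is dense. Suppose that $b$ is not in its
closure.

By the proof of i), $\nu$ is strictly increasing on $I$. Choose $E_0\in I$ with
$\nu(E_0)=p/q$. Then $f_{E_0}^q(u)=u+p$ for all $u$, since otherwise $\nu$ would
be constant on one side of $E_0$. So all orbits of energy $E_0$ are periodic and
neutral.

Replace $b$ by $b+\epsilon b_1$. Since $\partial_Ef_E^q>0$, the equation
$f^q_E(u)=u+p$ has a smooth solution $E=e(u,\epsilon)$ with $e(u,0)=E_0$. For
small $\epsilon$ the function $e(\cdot,\epsilon)$ is constant. Otherwise its
range would be an interval with $\nu=p/q$, and $b+\epsilon b_1$ would lie in
$O_I$.

Differentiate the resulting periodic orbits in $\epsilon$. Since
$\alpha(\partial_\epsilon X)=b_1\eta$, the right hand side of \eqref{eq:twist}
acquires the term $rb_1\eta$. Integration over a period gives
\[
 \partial_\epsilon e(u,0)=-m_u(b_1),\qquad
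 m_u(b_1)=\oint b_1(\theta)\,r\,d\theta\Big/\oint r\,d\tau ,
\]
where the integrals are taken along the unperturbed orbit through $u$. As $b_1$
is arbitrary, the measure $m_u$ on $\T$ does not depend on $u$.

The density of $m_u$ at $\theta$ is a positive multiple of
$\sum r\operatorname{sgn}\eta$, summed over the passages of the orbit through
$\theta$. It is smooth away from the angles of the turning points $\eta=0$. At a
turning point $\rho=\pm k$ and $\eta'=|b|\rho\neq0$, so each orbit has finitely
many. Two passages merge there. Since $\eta'$ and $r'=r\rho$ have the same sign,
the passage with $\eta>0$ has the larger $r$.

A turning point at angle $\theta_0$ therefore contributes
$(C+o(1))|\theta-\theta_0|^{1/2}$, with $C>0$, on one side of $\theta_0$, and
nothing on the other side. Such terms cannot cancel. So the singular support of
$m_u$ is exactly the finite set of turning angles of the orbit. But every angle
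is a turning angle of some orbit. This contradicts the independence of $u$.
\end{proof}

\appendix
\section{Existence of exceptional orbits}\label{app:exc}

\begin{proof}[Proof of Theorem \ref{thm:class} iii)]
Take consecutive zeros $\theta_1<\theta_2<\theta_3$ of $b$ on $\R$, with $b<0$
on $(\theta_1,\theta_2)$. Let $2k<\int_{\theta_2}^{\theta_3}b\,d\theta$.
Consider the separatrix that leaves the saddle $(\theta_1,0,k)$ towards
increasing $\theta$.

By \eqref{eq:mono}, the quantity $\rho-\tilde b(\theta)$ increases strictly from
$k-\tilde b(\theta_1)$. So the orbit neither returns nor converges to the angle
$\theta_1$. Let $\tau_0\le\infty$ be the first time at which $\theta=\theta_2$.
For $\tau>\tau_0$,
\begin{equation}\label{eq:after}
 \rho-\tilde b(\theta)>-k-\tilde b(\theta_2)>k-\tilde b(\theta_3),
\end{equation}
so the orbit stays away from $\theta_3$. By the observation after
\eqref{eq:mono}, it converges to the sink $(\theta_2,0,k)$ or to the saddle
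$(\theta_2,0,-k)$. In the second case the energy is exceptional.

Suppose that the first case occurs for all small $k$. The total increment
$\Delta\omega\in2\pi\mathbb Z$ along the separatrix is then continuous in $k$,
hence constant. Before $\tau_0$ we have $(\omega-\theta)'=-|b|$ and
$|\theta'|\le k$. After $\tau_0$ we have $\rho>-k$ by \eqref{eq:after}, because
$\tilde b$ takes its minimum over $[\theta_1,\theta_3]$ at $\theta_2$. So from
then on $\omega$ changes by at most $2\pi$. Altogether
\[
 \Delta\omega\le\theta_2-\theta_1+2\pi
 -k^{-1}\int_{\theta_1}^{\theta_2}|b|\,d\theta .
\]
The right hand side tends to $-\infty$ as $k\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{CFKS}
\bibitem[ABG]{ABG} W. Amrein, A. Boutet de Monvel, V. Georgescu,
\emph{$C_0$-groups, commutator methods and spectral theory of $N$-body
Hamiltonians}, Birkh\"auser, 1996.
\bibitem[AHK]{AHK} S. Avramska-Lukarska, D. Hundertmark, H. Kova\v r\'\i k,
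\emph{Absence of positive eigenvalues of magnetic Schr\"odinger operators},
Calc. Var. 62 (2023), no. 63.
\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Spectral theory of
pseudo-differential operators of degree $0$ and application to forced linear
waves}, Anal. PDE 13 (2020); arXiv:1804.03367.
\bibitem[CL]{CL} Y. Colin de Verdi\`ere, Z. Li, \emph{Internal waves in 2D
domains with ergodic classical dynamics}, arXiv:2306.13834.
\bibitem[CS]{CS} Y. Colin de Verdi\`ere, L. Saint-Raymond, \emph{Attractors for
two dimensional waves with homogeneous Hamiltonians of degree $0$}, Comm. Pure
Appl. Math. 73 (2020).
\bibitem[CH]{CH} J.-M. Combes, P. Hislop, \emph{Localization for some
continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. 124 (1994).
\bibitem[Co]{Co} C. Conley, \emph{Isolated invariant sets and the Morse index},
CBMS 38, AMS, 1978.
\bibitem[CHS1]{CHS1} H. Cornean, I. Herbst, E. Skibsted, \emph{Spiraling
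attractors and quantum dynamics for a class of long-range magnetic fields},
J. Funct. Anal. 247 (2007).
\bibitem[CHS2]{CHS2} H. Cornean, I. Herbst, E. Skibsted, \emph{Classical and
quantum dynamics for $2D$-electromagnetic potentials asymptotically homogeneous
of degree zero}, arXiv:math-ph/0703089.
\bibitem[CFKS]{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon,
\emph{Schr\"odinger operators}, Springer, 1987.
\bibitem[DZ]{DZ} S. Dyatlov, M. Zworski, \emph{Microlocal analysis of forced
waves}, Pure Appl. Anal. 1 (2019).
\bibitem[FS]{FS} F. Faure, J. Sj\"ostrand, \emph{Upper bound on the density of
Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011).
\bibitem[Ge]{Ge} H. Geiges, \emph{An introduction to contact topology},
Cambridge Univ. Press, 2008.
\bibitem[GM]{GM} C. G\'erard, A. Martinez, \emph{Principe d'absorption limite
pour des op\'erateurs de Schr\"odinger \`a longue port\'ee}, C. R. Acad. Sci.
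Paris 306 (1988).
\bibitem[HMV]{HMV} A. Hassell, R. Melrose, A. Vasy, \emph{Spectral and
scattering theory for symbolic potentials of order zero}, Adv. Math. 181 (2004).
\bibitem[Hp]{Hp} K. Hepp, \emph{The classical limit for quantum mechanical
correlation functions}, Comm. Math. Phys. 35 (1974).
\bibitem[He]{He} I. Herbst, \emph{Spectral and scattering theory for
Schr\"odinger operators with potentials independent of $|x|$}, Amer. J. Math.
113 (1991).
\bibitem[Hr1]{Hr1} M. Herman, \emph{Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979).
\bibitem[Hr2]{Hr2} M. Herman, \emph{Mesure de Lebesgue et nombre de rotation},
Lecture Notes in Math. 597, Springer, 1977.
\bibitem[KMP]{KMP} W. Kirsch, S. Molchanov, L. Pastur, \emph{One-dimensional
Schr\"odinger operator with unbounded potential: the pure point spectrum},
Funct. Anal. Appl. 24 (1990).
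\bibitem[L]{L} Z. Li, \emph{2D internal waves in an ergodic setting},
arXiv:2301.12365.
\bibitem[MF]{MF} V. Maslov, M. Fedoriuk, \emph{Semi-classical approximation in
quantum mechanics}, Reidel, 1981.
\bibitem[MS]{MS} K. Miller, B. Simon, \emph{Quantum magnetic Hamiltonians with
remarkable spectral properties}, Phys. Rev. Lett. 44 (1980).
\bibitem[Mo]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).
\bibitem[NZ]{NZ} I. Nikolaev, E. Zhuzhoma, \emph{Flows on 2-dimensional
manifolds}, Lecture Notes in Math. 1705, Springer, 1999.
\bibitem[PSW]{PSW} T. Poerschke, G. Stolz, J. Weidmann, \emph{Expansions in
generalized eigenfunctions of selfadjoint operators}, Math. Z. 202 (1989).
\bibitem[SW]{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under
rank one perturbations and localization for random Hamiltonians}, Comm. Pure
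Appl. Math. 39 (1986).
\bibitem[T]{T} M. Tsujii, \emph{Rotation number and one-parameter families of
circle diffeomorphisms}, Ergodic Theory Dynam. Systems 12 (1992).
\bibitem[Ya]{Ya} D. Yafaev, \emph{Radiation conditions and scattering theory for
$N$-particle Hamiltonians}, Comm. Math. Phys. 154 (1993).
\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des
diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition
diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
\end{thebibliography}

\end{document}
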